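\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{Integrable discretizations of the Hamiltonian systems with the
quartic potentials 1:12:16 and 1:6:8}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an explicit integrable discretization of the 1:6:8 quartic
potential, the case left open by Feng and Maruno. With one exponent changed,
the same formula discretizes the 1:12:16 potential with a fixed step in
physical time. Both mappings are symplectic, reversible and of second order.
They extend to any dimension and admit all the linear and inverse-square
terms allowed by the Painlev\'e test. Each contains one square root. We prove
that rationality cannot be achieved: in Cartesian variables, neither system
has a rational discretization with two independent rational integrals.
\end{abstract}

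\begin{keyword}
Integrable mappings, Quartic potentials, Symplectic integrators
\end{keyword}
\end{frontmatter}

\section{Introduction}

Integrable mappings of the plane, such as the McMillan and QRT mappings
\cite{McM,QRT}, provide discrete analogues of the anharmonic oscillator. With
two or more degrees of freedom, an explicit integrable analogue of a given
flow usually has to be found case by case \cite{SurisBook}. A standard test
is the Hamiltonian
\[
H=\tfrac12(p_1^2+p_2^2)+Aq_1^2+Bq_2^2+\alpha q_1^4+\delta q_1^2q_2^2
+\beta q_2^4 .
\]
Its four known coupled integrable cases \cite{Hie} are labelled by the ratio
$\alpha:\delta:\beta$. They are (I) 1:2:1, (II) 1:6:1 with $B=A$,
(III) 1:12:16 with $B=4A$, and (IV) 1:6:8 with $B=4A$.

Cases (I) and (II) have rational integrable discretizations
\cite{SurisG,SurisS,FM}. For case (III), Feng and Maruno \cite{FM}
discretized the separated equations on a fixed energy level and in a rescaled
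time. They left case (IV) open. B\"acklund transformations \cite{HKR,KV} give
discretizations of systems that separate on a hyperelliptic curve, as case
(III) does (see also \cite{Tsi}). These need a point of the spectral curve,
which depends algebraically on the integrals. McLachlan \cite{McL} looked for
rational mappings of standard type in cases (III) and (IV) and found none. He
suggested that rational integrable discretizations might always exist in a
wider class. We know of no earlier integrable discretization of case (IV), or
of case (III) with two inverse-square terms.

In this paper we treat cases (III) and (IV) together. Let
$q_i,p_i\in\mathbb R^{m_i}$, $\alpha\ne0$, and
\begin{equation}\label{H}
\begin{split}
H&=\tfrac12(|p_1|^2+|p_2|^2)+V,\\
V&=A(|q_1|^2+4|q_2|^2)
+\alpha\bigl(|q_1|^4+6\nu|q_1|^2|q_2|^2+8\nu|q_2|^4\bigr)+\gamma q_2 .
\end{split}
\end{equation}
We consider the following cases, with $m_1$ and $A$ arbitrary:

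(IIIa) $\nu=2$, $m_2=1$, $\gamma$ arbitrary;

(IIIb) $\nu=2$, $m_2\ge2$, $\gamma=0$;

(IV) $\nu=1$, $m_2=1$, $\gamma$ arbitrary.

\noindent In terms of
\[
J=(q_1\cdot p_1)p_2-|p_1|^2q_2
+2|q_1|^2\bigl[A+\nu\alpha(|q_1|^2+2|q_2|^2)\bigr]q_2
+\tfrac12\gamma|q_1|^2 ,
\]
their second integrals are
\begin{align*}
\text{(IIIa)}\quad I&=J,\\
\text{(IIIb)}\quad I&=|J|^2+8\alpha|q_1|^4|q_2\wedge p_2|^2,\\
\text{(IV)}\quad I&=\bigl\{|p_1|^2+2|q_1|^2[A+\alpha(|q_1|^2+2q_2^2)]\bigr\}^2\\
&\qquad+4\alpha\bigl(|q_1|^2p_2-2q_2\,q_1\cdot p_1\bigr)^2-4\gamma J .
\end{align*}
The systems of \cite{FM} have $m_1=m_2=1$ and $\gamma=0$. For $m_i\ge2$,
fixing $|q_i\wedge p_i|^2=\mu_i$ adds $\mu_i/(2|q_i|^2)$ to the radial
potential. Thus (\ref{H}) contains the 1:12:16 and 1:6:8 Hamiltonians in the
most general form that passes the Painlev\'e test \cite{CMV}.

Section 2 gives the mapping, states the main theorem and derives the discrete
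energy. Sections 3 and 4 derive the second integrals in cases (III) and (IV).
Section 5 shows that no rational mapping in Cartesian variables can do the
same. Section 6 contains closing remarks.

\section{The discretization of cases (III) and (IV)}

\subsection{The mapping and its continuum limit}

Let $h\neq0$ be the step, and put $\epsilon=2\alpha h^2$, $c=1-Ah^2$,
\[
D=(1+\epsilon|q_1|^2)^\nu+2\nu\epsilon|q_2|^2,\qquad
\kappa_1=\frac{c\,(1+\epsilon|q_1|^2)^{\nu-1}}{D},\qquad
\kappa_2=\frac cD .
\]
A tilde denotes the value after one step.

{\bf Discretization}\\
The mapping $\Phi_h:(q,p)\mapsto(\tilde q,\tilde p)$ is defined by
\begin{equation}\label{map}
\begin{gathered}
z=\kappa_2q_2+\tfrac h2p_2,\qquad \rho=\sqrt{1+2\nu\epsilon|z|^2},\qquad
\rho\,\tilde q_1=\kappa_1q_1+hp_1,\\
\rho^2(\tilde q_2+q_2)=(2c-\nu\epsilon\rho\,q_1\cdot\tilde q_1)\,z
-\tfrac12\gamma h^2,\\
\rho\,q_1=\tilde\kappa_1\tilde q_1-h\tilde p_1,\qquad
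z=\tilde\kappa_2\tilde q_2-\tfrac h2\tilde p_2 .
\end{gathered}
\end{equation}
Read in order, these equations give $z$, $\rho$, $\tilde q_1$, $\tilde q_2$,
$\tilde p_1$, $\tilde p_2$ explicitly. For $\alpha<0$ the mapping is real on
any given compact set when $h$ is small.

{\bf Theorem 1.} {\it In cases (IIIa), (IIIb) and (IV) the following hold.

(a) $\Phi_h$ is symplectic, $\Phi_{-h}=\Phi_h^{-1}$, and $\Phi_h$ differs
from the time-$h$ flow of (\ref{H}) by $O(h^3)$.

(b) $\Phi_h$ preserves $q_1\wedge p_1$, $q_2\wedge p_2$ and two independent
rational functions $H_h=H+O(h^2)$, $I_h=I+O(h^2)$ with $\{H_h,I_h\}=0$. It is
Liouville integrable, and so are its radial reductions.

(c) $\Phi_h$ acts birationally on the variables
$|q_1|^2,\ q_1\cdot p_1,\ |p_1|^2,\ q_2,\ p_2$.

(d) If $\alpha>0$, then for every $h$ the mapping is an analytic
diffeomorphism of the whole phase space and all its orbits are bounded. For
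initial data in a compact set and small $h$, the errors in $H$ and $I$ are
$O(h^2)$ uniformly for all time.}

The proof occupies the rest of this section and sections 3 and 4.

The system (\ref{map}) is unchanged by
$(q,p,h)\leftrightarrow(\tilde q,\tilde p,-h)$, so $\Phi_{-h}=\Phi_h^{-1}$.
We have
\begin{equation}\label{exp}
\begin{split}
\kappa_1&=1-h^2(A+2\alpha|q_1|^2+4\nu\alpha|q_2|^2)+O(h^4),\\
\kappa_2&=1-h^2(A+2\nu\alpha|q_1|^2+4\nu\alpha|q_2|^2)+O(h^4),
\end{split}
\end{equation}
and $\rho=1+2\nu\alpha h^2|q_2|^2+O(h^3)$. Substitution in (\ref{map}) gives
\[
\tilde q=q+hp-\tfrac12h^2\nabla V+O(h^3),\qquad
\tilde p=p-h\nabla V+O(h^2).
\]
So $\Phi_h$ is analytic at $h=0$ and consistent. A consistent symmetric
method has even order \cite[Sect.~II.3]{HLW}, which gives the accuracy stated
in (a).

\subsection{Two involutions and the discrete energy}

Introduce
\begin{gather*}
x=\sqrt\epsilon\,q_1,\quad \xi=h\sqrt\epsilon\,p_1,\quad
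w=\sqrt{2\nu\epsilon}\,q_2,\quad \eta=\tfrac h2\sqrt{2\nu\epsilon}\,p_2,\\
u=\kappa_1x+\xi,\qquad v=\kappa_2w+\eta,\qquad
\ell=-\tfrac12\gamma h^2\sqrt{2\nu\epsilon}.
\end{gather*}
We use $(x,u,w,v)$ as coordinates. They are imaginary if $\alpha<0$, and
$|x|^2$ always means $x\cdot x$. Terms with $\ell$ occur only when $m_2=1$.
We write
\begin{gather*}
a=|x|^2,\quad b=|u|^2,\quad s=x\cdot u,\quad \theta=w\cdot v,\quad
\Lambda=|w|^2|v|^2-\theta^2,\\
r=b-\rho^2a,\quad g=s+a(s-c),\quad \sigma=s+\theta-c,\quad
\tau=\nu s+2\theta-2c .
\end{gather*}
Then $\rho^2=1+|v|^2$, $D=(1+a)^\nu+|w|^2$, and
\begin{equation}\label{kap}
\kappa_1=(1+a)^{\nu-1}\kappa_2,\qquad (1+a)\kappa_1+|w|^2\kappa_2=c .
\end{equation}

Like a QRT mapping, (\ref{map}) is a product $\Phi_h=R_1\circ R_2$ of two
involutions:
\begin{align}
R_1:&\quad (x,u,w,v)\mapsto(x,\;2\kappa_1x-u,\;w,\;2\kappa_2w-v),\\
R_2:&\quad x^*=\frac u\rho,\quad u^*=\rho x,\quad
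w^*=\frac{(2c-\nu s)v+\ell}{\rho^2}-w,\quad v^*=v .\label{R2}
\end{align}
The first is the reversal $p\mapsto-p$. The second gives $a^*=b/\rho^2$,
$b^*=\rho^2a$ and $s^*=s$, which proves (c). Both change the signs of
$x\wedge u$ and $w\wedge v$. Hence both preserve $\Lambda$, and $\Phi_h$
preserves the angular momenta.

Consider the form
\[
\vartheta=u\cdot\dd x+\frac1\nu\,v\cdot\dd w
=\epsilon h\,(p_1\cdot\dd q_1+p_2\cdot\dd q_2)+\frac{c}{2\nu}\,\dd\log D .
\]
Using $s=\rho\,x\cdot x^*$ and (\ref{R2}), we get
\[
\vartheta+\vartheta^*=\dd\Bigl\{s+\frac1\nu\bigl[v\cdot(w+w^*)-c\log\rho^2
-\ell\arctan v\bigr]\Bigr\}.
\]
So $R_2$, like $R_1$, reverses the symplectic form. This completes (a).

{\bf The energy}\\
Define
\begin{align}
S&=\rho^2a+b+s^2-2cs,\nonumber\\
E&=S+2s\theta+\frac2\nu\bigl(|v|^2+|w|^2+\theta^2-2c\theta-\ell w\bigr).
\label{E}
\end{align}
We have $S^*=S$ and $E=S+\frac2\nu(|v|^2-\rho^2w\cdot w^*-\Lambda)$, so
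$E^*=E$. A prime will denote the derivative along the Hamiltonian field of
$E/2$ with respect to $\dd\vartheta$:
\begin{equation}\label{flow}
\begin{gathered}
x'=u+\sigma x,\qquad u'=-\rho^2x-\sigma u,\\
w'=(2+\nu a)v+\tau w,\qquad v'=\ell-2w-\tau v,\\
a'=2s+2\sigma a,\qquad b'=-2\rho^2s-2\sigma b,\qquad s'=r .
\end{gathered}
\end{equation}

The involution $R_1$ reflects $(u,v)$ in the point $(\kappa_1x,\kappa_2w)$,
which we call the centre. A polynomial of degree two in $(u,v)$ is therefore
$R_1$-invariant exactly when its $(u,v)$-gradient vanishes at the centre. For
$E$ this means $x'=w'=0$ there. By (\ref{kap}), at the centre $x'=0$ and
\[
w'=\bigl[(2+\nu a)\kappa_2+\nu a\kappa_1-2(1+a)\kappa_1\bigr]w ,
\]
which vanishes for $\nu=1$ and $\nu=2$. Thus $E$ is an integral of $\Phi_h$.

The value of such an invariant polynomial at the centre is its constant term
plus half of its linear term. Since $x,w=O(h)$ and $\xi,\eta=O(h^2)$, this
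gives
\[
E=|\xi|^2+\frac2\nu|\eta|^2+a(1-c\kappa_1)
+\frac2\nu\bigl[|w|^2(1-c\kappa_2)-\ell w\bigr]+O(h^6).
\]
By (\ref{exp}), $H_h=E/(2\epsilon h^2)$ equals $H+O(h^2)$.

The second integrals will be built from the vector
\begin{equation}\label{Q}
Q=2gv-rw-\ell a .
\end{equation}
By (\ref{R2}),
\begin{equation}\label{T}
Q=T+(2-\nu)asv,\qquad T=2sv-\rho^2(a^*w+aw^*),\qquad T^*=T .
\end{equation}

\section{The integrals of the discretization of case (III)}

Let $\nu=2$. The second integral is
\begin{equation}\label{K3}
K=Q\quad\text{in case (IIIa)},\qquad
K=|Q|^2+4\Lambda s^2\quad\text{in case (IIIb)} .
\end{equation}

{\bf Invariance}\\
By (\ref{T}), $K^*=K$. For $R_1$, we split $Q=Q_++Q_-$ into parts even and
odd in $(\xi,\eta)$. From (\ref{kap}),
$g=-a\kappa_2|w|^2+(1+a)\,x\cdot\xi$. The odd part of $r$ is
$2\kappa_1\,x\cdot\xi-2a\kappa_2\,w\cdot\eta$. Hence
\begin{align*}
Q_-&=2a\kappa_2\bigl[(w\cdot\eta)w-|w|^2\eta\bigr],\\
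Q_+&=2(1+a)(x\cdot\xi)\eta+(\text{a multiple of }w).
\end{align*}
If $m_2=1$, then $Q_-=0$ and $Q$ is invariant. In general $w\cdot Q_-=0$ and
$\eta\cdot Q_-=-2a\kappa_2\Lambda$. So the odd part of $|Q|^2$ is
\[
2Q_+\cdot Q_-=-8a\kappa_1\Lambda\,x\cdot\xi .
\]
As $s=\kappa_1a+x\cdot\xi$, it cancels the odd part of $4\Lambda s^2$. Thus
$K$ is an integral in both cases.

{\bf Involutivity}\\
Here $\tau=2\sigma$, and (\ref{flow}) gives
\[
g'=(1+a)r+2(s-c)(s+\sigma a),\qquad
r'=-4g-4s|v|^2-2\sigma r-2a\ell v .
\]
On differentiating (\ref{Q}), the terms with $\ell$ cancel and
\begin{equation}\label{Qp}
Q'=4s\bigl(|v|^2w-\theta v\bigr).
\end{equation}
This is zero for $m_2=1$. In case (IIIb), $Q\cdot Q'=-4sr\Lambda$,
$\Lambda'=0$ and $s'=r$, so again $K'=0$. Therefore $\{E,K\}=0$.

{\bf Continuum limit}\\
The value of $Q$ at the centre is $a(1-c\kappa_2)w-\ell a$. Hence
\begin{equation}\label{Qlim}
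Q=2(x\cdot\xi)\eta-|\xi|^2w+a(1-c\kappa_2)w-\ell a+O(h^6).
\end{equation}
By (\ref{exp}), the right-hand side is
$\sqrt{2\nu}\,\epsilon^{3/2}h^2(J+O(h))$. Also
$4\Lambda s^2=16\epsilon^4h^2(|q_1|^4|q_2\wedge p_2|^2+O(h))$. We put
$I_h=K/(2\epsilon^{3/2}h^2)$ in case (IIIa) and $I_h=K/(4\epsilon^3h^4)$ in
case (IIIb). Then $I_h=I+O(h)$. Changing the sign of $h$ acts on $I_h$ as
$R_1$ does, so $I_h$ is even in $h$ and $I_h=I+O(h^2)$.

{\bf Special case ($m_2=1$)}\\
Here the mapping is a translation on a Jacobian. Put
\begin{gather*}
U=\lambda^2-w\lambda-a,\qquad C=(1+\lambda^2)(v\lambda+s-c)+c,\\
f=C^2-\rho^2(1+\lambda^2)UU^* .
\end{gather*}
Then $f=-\lambda^6+\ell\lambda^5+(E+c^2-1)\lambda^4+\dots+Q\lambda+s^2-ab$
and $f(\pm{\rm i})=c^2$. So the curve $\mu^2=f(\lambda)$ is conserved. Let
$\mathcal D$ be its divisor $\{U=0,\ \mu=C\}$. The zeros of $\mu-C$ are
$\mathcal D+\mathcal D^*+({\rm i},c)+(-{\rm i},c)$. By (\ref{kap}),
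$C+C\circ R_1=2(\kappa_2w\lambda-\kappa_1)U$, so $R_1$ acts on $\mathcal D$
as the hyperelliptic involution. Hence
\[
\tilde{\mathcal D}\sim\mathcal D+({\rm i},c)+(-{\rm i},c)-\infty_+-\infty_- .
\]
This is the mechanism of \cite{KV}, applied to a curve deformed so that the
added points do not depend on the integrals.

\section{The integrals of the discretization of case (IV)}

\subsection{The second integral}

Let $\nu=1$ and $m_2=1$, so that $\kappa_1=\kappa_2=\kappa$. Put
\[
M=ws-va,\qquad G=S+2vM=r+2a+s\tau,\qquad P=Q-s^2w .
\]
The second integral is
\begin{equation}\label{K4}
K=G^2+4M^2+4\ell P .
\end{equation}

{\bf Invariance}\\
The function $M=w\,x\cdot\xi-a\eta$ changes sign under $R_1$. The functions
$G$ and $P$ have degree two in $(u,v)$, with
\begin{gather*}
\partial_uG=2(u+\sigma x),\qquad \partial_vG=2M,\\
\partial_uP=2[(1+a)v-sw]x-2wu,\qquad \partial_vP=2(g+a\theta).
\end{gather*}
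All four vanish at the centre, because $\kappa(1+a+w^2)=c$. So $K$ is
$R_1$-invariant. Next, (\ref{R2}) and (\ref{T}) give
\begin{equation}\label{MM}
\rho^2(M+M^*)=\ell s-vS,\qquad P=T-sM .
\end{equation}
Consequently
\[
K=S^2+4M(\rho^2M+vS-\ell s)+4\ell T=S^2-4\rho^2MM^*+4\ell T ,
\]
which is $R_2$-invariant. Thus $K$ is an integral.

{\bf Involutivity}\\
From (\ref{flow}),
\[
M'=wG-\ell a,\qquad S'=-2\theta r+2av(\ell-2w-\tau v),
\]
and therefore $G'=2M(\ell-2w)$. The field (\ref{flow}) for $\nu=1$ is
obtained from the field for $\nu=2$ by adding $-av-sw$ to $w'$ and $sv$ to
$v'$. By (\ref{Qp}), the field for $\nu=2$ annihilates the polynomial $Q$.
Hence
\[
Q'=r(av+sw)+2sv(g+a\theta).
\]
Subtracting $(s^2w)'=2srw+s^2[(2+a)v+\tau w]$, we obtain
$P'=-M(r+s\tau)=-M(G-2a)$. Thus
\[
K'=4GM(\ell-2w)+8M(wG-\ell a)-4\ell M(G-2a)=0 .
\]

{\bf Continuum limit}\\
Evaluating at the centre as for $E$, we find
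$G=|\xi|^2+a(1-c\kappa)+O(h^6)$, while $P$ equals the right-hand side of
(\ref{Qlim}). Together with $M=w\,x\cdot\xi-a\eta$ and evenness in $h$, this
gives $I_h=K/(\epsilon^2h^4)=I+O(h^2)$.

{\bf Special case ($m_1=1$, $\gamma=0$)}\\
This is case (IV) of \cite{FM}, and here the mapping separates. Let
$N=G+2{\rm i}M$, and let a bar denote the change ${\rm i}\to-{\rm i}$. By
(\ref{MM}), $\tilde N=N(1+{\rm i}v)^2/\rho^2$. Along a generic orbit define
$\zeta_n=\sqrt{N_n}/(2x_n)$, with signs chosen so that
$\zeta_{n+1}=\zeta_n(1+{\rm i}v)x/u$. Unlabelled variables refer to step $n$.
Then
\[
\frac{\zeta_{n+1}+\zeta_{n-1}}{\zeta_n}
=\frac{(1+{\rm i}v)x}{u}+\frac{(1-{\rm i}(2\kappa w-v))x}{2\kappa x-u}
=\frac{2c\,(a-{\rm i}M)}{a-G-M^2/a}.
\]
We have $\zeta^2+\bar\zeta^2=G/(2a)$ and $\zeta^2-\bar\zeta^2={\rm i}M/a$. So
this equation and its barred version are equivalent to
\[
y^\pm_{n+1}+y^\pm_{n-1}=\frac{2c\,y^\pm_n}{1-(y_n^\pm)^2},\qquad
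y^\pm=\zeta\pm\bar\zeta .
\]
These are two McMillan mappings, solved by elliptic functions, and
$x^2=\sqrt K/[(y^+)^2-(y^-)^2]$. This is a discrete form of the separation
found in \cite{RRG}. The mapping (\ref{map}) with $\nu=1$ was found by going
the other way: we applied a discrete analogue of the transformation between
1:6:1 and 1:6:8 \cite{BEF} to a mapping of Suris type \cite{SurisS}.

\subsection{Completion of the proof of Theorem 1}

We now treat all three cases. The functions $E$ and $K$ depend only on the
radial variables $\hat x,\hat w$, their momenta $\hat u,\hat v$, and the
squared angular momenta. (If $m_i=1$, the radial variable is the coordinate
itself.) Fix the angular momenta. The terms of highest degree in
$(\hat u,\hat v)$ do not contain them and are polynomial in $\hat x,\hat w$.
At $\hat x=0$ these terms reduce to
$\hat u^2+\frac2\nu(1+\hat w^2)\hat v^2$ for $E$. For $K$ they reduce to
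$-\hat w\hat u^2$, $\hat w^2\hat u^4$ and $\hat u^4$ in the three cases.
Hence $\partial(E,K)/\partial(\hat u,\hat v)\not\equiv0$, and every radial
reduction is Liouville integrable. All identities used are algebraic, so the
constants $\mu_i$ may have either sign.

In the full space we add the functions
\[
\sum_{j<l\le k}(q_{i,j}p_{i,l}-q_{i,l}p_{i,j})^2,\qquad
k=2,\dots,m_i,\quad i=1,2 .
\]
They are independent functions of the angular variables. They commute with
each other and with all rotation invariants. With $H_h$ and $I_h$ they form
$m_1+m_2$ independent integrals in involution. This proves (b).

Let $\alpha>0$. Then $D\ge1$ and $\rho\ge1$, so $\Phi_{\pm h}$ are analytic
everywhere. Moreover
\[
E+\frac{2c^2}\nu=b+\rho^2a+\sigma^2+\frac2\nu(|v|^2+|w|^2-\ell w)
+\Bigl(\frac2\nu-1\Bigr)(\theta-c)^2 ,
\]
so the level sets of $E$ are compact. Finally, suppose that $H\le H_0$
initially. On the compact set $\{H\le H_0+2\}$ the estimates in (b) are
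uniform, and for small $h$ one step maps $\{H\le H_0+1\}$ into this set.
Conservation of $H_h$ shows by induction that the orbit stays in
$\{H\le H_0+1\}$. Conservation of $H_h$ and $I_h$ then gives (d).
\hfill$\square$

\section{Nonexistence of rational integrable discretizations of cases (III)
and (IV)}

In this section $m_1=m_2=1$ and $\gamma=0$. We write
$Z=(q,p)\in\mathbb C^4$, and $X$ for the Hamiltonian field of (\ref{H}). Let
$\mathcal F$ be the field of rational functions of $Z$ whose coefficients are
formal Laurent series in $h$. This includes any meromorphic dependence of the
coefficients on $h$.

{\bf Theorem 2.} {\it Let $\nu=1$ or $2$, $\alpha\ne0$, and let $A$ be
arbitrary. No mapping $\Psi=Z+hX(Z)+O(h^2)$ with components in $\mathcal F$
has two functionally independent integrals in $\mathcal F$.}

The mapping is not assumed to be symplectic. We use three known results.

(F1) Let $Y\to\mathcal T$ be a projective morphism with connected fibres from
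a smooth complex variety onto a smooth curve. If one component of one fibre
is of general type, then so is the general fibre. This follows from
Takayama's extension theorem \cite{Tak} and is stated in \cite{GP}.

(F2) A variety of general type has only finitely many dominant rational
self-maps \cite{KO}.

(F3) A solution in $\mathbb C[[h]]$ of a finite system of polynomial
equations over $\mathbb C[h]$ agrees, to any prescribed order, with a
solution in algebraic power series \cite{Gre}.

\subsection{The invariant surfaces of the flow}

``Very general'' will mean outside a countable union of proper analytic
subsets. Let $Z_0$ be very general, and let $\Sigma$ be the component of the
level set of $(H,I)$ through $Z_0$. We show that

(i) $\Sigma$ is of general type;

(ii) the trajectory of $X$ through $Z_0$ is Zariski dense in $\Sigma$.

\noindent Invariant surfaces of general type for quartic potentials were noted
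by Lesfari \cite{Les}. We include a proof of what is needed here.

For (i) it suffices to find a generically finite rational map $\varphi$ from
$\Sigma$ to an abelian surface $\mathcal A$ with the following property:
$q_1^2$ is a function on $\mathcal A$, of odd order along each component of
an ample curve $\Gamma$. Indeed, make $\varphi$ a morphism on a smooth
projective model of $\Sigma$. The canonical divisor of this model is the zero
divisor of the Jacobian of $\varphi$. Every curve in $\varphi^{-1}(\Gamma)$
is either contracted or has even ramification index, so it lies in that
divisor. Hence a multiple of the canonical divisor exceeds the pull-back of
$\Gamma$, and is big.

Now put $x=\sqrt{2\alpha}\,q_1$, $w=2\sqrt{\nu\alpha}\,q_2$ and $e=4\alpha H$.
Then
\begin{gather*}
\ddot x=-x(2A+2x^2+3w^2),\qquad \ddot w=-w(8A+6\nu x^2+8w^2),\\
e=\dot x^2+2Ax^2+x^4+3x^2w^2+\frac1{2\nu}(\dot w^2+8Aw^2+4w^4).
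\end{gather*}

{\bf Case (III)}\\
We use parabolic coordinates. With $U=\lambda^2-w\lambda-x^2$ and
$W=\lambda^2+2w\lambda+2A+2x^2+3w^2$, the equations of motion give
\[
\tfrac14\dot U^2-\tfrac12U\ddot U-WU^2
=-\lambda^6-2A\lambda^4+e\lambda^2+k\lambda=:f_0(\lambda),
\]
where $k=x\dot x\dot w-w\dot x^2+wx^2(2A+2x^2+w^2)$ is a multiple of $I$. Let
$\lambda_1,\lambda_2$ be the roots of $U$. The two points
$(\lambda_j,\frac12\dot U(\lambda_j))$ lie on the genus two curve
$\mu^2=f_0(\lambda)$ and determine $x^2,x\dot x,w,\dot w$. They define a
generically finite map from $\Sigma$ to the Jacobian $\mathcal A$. The
equation $\dot\lambda_1=-\dot U(\lambda_1)/(\lambda_1-\lambda_2)$ and its
partner show that the motion on $\mathcal A$ is linear. The function
$x^2=-\lambda_1\lambda_2$ has simple poles along two translates of the theta
divisor, which is ample. This gives (i).

As $k\to\infty$, the curve tends after rescaling to
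$\mu^2=\lambda-\lambda^6$, which is isomorphic to $\mu^2=\lambda^5-1$. The
Jacobian of this curve has complex multiplication by the fifth cyclotomic
field and is simple. Nonsimple Jacobians form a countable union of closed
subvarieties of the moduli space, so $\mathcal A$ is simple for very general
$(e,k)$. A nonconstant linear motion on a simple abelian surface is Zariski
dense. This gives (ii).

{\bf Case (IV)}\\
We use the separation of \cite{RRG}. The functions
\[
G_0=\dot x^2+x^2(2A+x^2+w^2),\qquad M_0=x(2w\dot x-x\dot w)
\]
satisfy $\dot G_0=-2wM_0$ and $\dot M_0=2wG_0$, and $k^2=G_0^2+M_0^2$ is a
multiple of $I$. For $\chi_\pm=(G_0\pm k)/x^2$ we obtain
\begin{equation}\label{chi}
\begin{split}
\dot\chi_\pm&=-2\bigl(wM_0/x^2+\chi_\pm\dot x/x\bigr),\\
\dot\chi_\pm^2&=2\chi_\pm\bigl(\chi_\pm^2-4A\chi_\pm-2(e\pm k)\bigr).
\end{split}
\end{equation}
This maps $\Sigma$ to a product $\mathcal A$ of two elliptic curves. The map
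is generically finite, because
\[
x^2=\frac{2k}{\chi_+-\chi_-},\qquad M_0^2=-x^4\chi_+\chi_- ,
\]
and then (\ref{chi}) and $M_0$ determine $w$, $\dot x$ and $\dot w$. The zero
divisor of $\chi_+-\chi_-$ contains no fibre of either projection, and so it
is reduced. It is linearly equivalent to the polar divisor, which is twice
the sum of two transversal fibres and is ample. This gives (i).

The numbers $e+k$ and $e-k$ vary independently. A nonzero period of
$\chi_\pm$ tends to zero like $(e\pm k)^{-1/4}$ at infinity, so it is a
nonconstant function of $e\pm k$. For very general $(e,k)$, the functions
$\chi_+$ and $\chi_-$ therefore have no common nonzero period. The linear
motion on $\mathcal A$ is then not confined to an elliptic curve. This gives
(ii).

\subsection{Proof of Theorem 2}

Suppose that $F_1,F_2\in\mathcal F$ are independent integrals of $\Psi$. We
first make their limits independent, by the argument of Ziglin's lemma
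\cite{Zig}. Multiply by powers of $h$ so that $F_i=f_i+O(h)$ with $f_i\ne0$.
The order in $h$ of $\dd F_1\wedge\dd F_2$, with differentials taken in $Z$,
is finite and nonnegative. If $f_1,f_2$ are dependent, take a nonzero
polynomial $\Pi$ of least degree with $\Pi(f_1,f_2)=0$. One of its partial
derivatives, say the second, does not vanish at $(f_1,f_2)$. Replace $F_2$ by
$h^{-j}\Pi(F_1,F_2)$, where $j\ge1$ is the order of $\Pi(F_1,F_2)$. This
lowers the order of $\dd F_1\wedge\dd F_2$ by $j$. After finitely many such
steps $f_1$ and $f_2$ are independent.

Write $\Psi$, $F_1$, $F_2$ as quotients of polynomials over $\mathbb C[[h]]$
whose denominators are nonzero at $h=0$. The identities $F_i\circ\Psi=F_i$
are polynomial equations for the coefficients. By (F3), applied modulo $h^2$,
we may assume that the coefficients are regular functions on a smooth
algebraic curve $\mathcal T$, with local coordinate $h$ at a point $0$.

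The terms of order $h$ in $F_i\circ\Psi=F_i$ show that $f_1,f_2$ are
integrals of $X$. Choose $Z_0$ very general. Then $\Psi,F_1,F_2$ are regular
at $(Z_0,0)$, and $X$ and $\dd f_1\wedge\dd f_2$ are nonzero at $Z_0$. By
(ii), $f_1$ and $f_2$ are constant on $\Sigma$.

Let $Y$ be the component through $(Z_0,0)$ of
\[
\{(Z,h)\in\mathbb C^4\times\mathcal T:\ F_i(Z,h)=f_i(Z_0),\ i=1,2\}.
\]
At $(Z_0,0)$ it is a threefold smooth over $\mathcal T$, and its fibre there
is $\Sigma$. The map $(Z,h)\mapsto(\Psi(Z,h),h)$ fixes this point and is
locally invertible. So it induces a dominant rational self-map of $Y$ over
$\mathcal T$.

Take a smooth model of $Y$ that is projective over $\mathcal T$ and unchanged
near $(Z_0,0)$. Apply (F1) to its Stein factorization. By (i), all components
of a general fibre of $Y$ are of general type. By (F2), some power of $\Psi$
is the identity on each such fibre. One exponent $n\geq1$ serves for
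uncountably many fibres, so $\Psi^n$ is the identity on $Y$. But along a
local section $Z(h)$ of $Y$ through $Z_0$,
\[
\Psi^n(Z(h),h)-Z(h)=nhX(Z_0)+O(h^2)\not\equiv0 .
\]
This contradiction proves the theorem. \hfill$\square$

\section{Conclusions}

With the mapping (\ref{map}), all four integrable quartic cases have explicit
integrable discretizations with a fixed time step. In Cartesian variables, a
rational discretization with two independent rational integrals exists
exactly in cases (I) and (II). In cases (III) and (IV) one square root is
enough, and it disappears on passing to the quotient by
$(q_1,p_1)\mapsto(-q_1,-p_1)$.

The proof of Theorem 1 uses no separation of variables, and so it covers the
linear and inverse-square terms as well. Lax pairs and explicit solutions for
case (IIIb), and for case (IV) with these extra terms, are not given here.

\begin{thebibliography}{99}

\bibitem{McM} E.M. McMillan, A problem in the stability of periodic systems,
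in: Topics in Modern Physics, Colorado Associated Univ. Press, 1971, p. 219.

\bibitem{QRT} G.R.W. Quispel, J.A.G. Roberts, C.J. Thompson,
Physica D 34 (1989) 183.

\bibitem{SurisBook} Yu.B. Suris, The Problem of Integrable Discretization:
Hamiltonian Approach, Birkh\"auser, Basel, 2003.

\bibitem{Hie} J. Hietarinta, Phys. Rep. 147 (1987) 87.

\bibitem{SurisG} Yu.B. Suris, A discrete-time Garnier system,
Phys. Lett. A 189 (1994) 281.

\bibitem{SurisS} Yu.B. Suris, A family of integrable symplectic standard-like
maps related to symmetric spaces, Phys. Lett. A 192 (1994) 9.

\bibitem{FM} B.-F. Feng, K. Maruno, Integrable discretizations of a
two-dimensional Hamiltonian system with a quartic potential,
arXiv:nlin/0703027.

\bibitem{HKR} A.N.W. Hone, V.B. Kuznetsov, O. Ragnisco, B\"acklund
transformations for many-body systems related to KdV, arXiv:solv-int/9904003.

\bibitem{KV} V. Kuznetsov, P. Vanhaecke, B\"acklund transformations for
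finite-dimensional integrable systems: a geometric approach,
J. Geom. Phys. 44 (2002) 1.

\bibitem{Tsi} A.V. Tsiganov, On auto and hetero B\"acklund transformations
for the H\'enon--Heiles systems, arXiv:1501.06695.

\bibitem{McL} R.I. McLachlan, Integrable four-dimensional symplectic maps of
standard type, Phys. Lett. A 177 (1993) 211.

\bibitem{CMV} R. Conte, M. Musette, C. Verhoeven, Completeness of the cubic
and quartic H\'enon--Heiles Hamiltonians, arXiv:nlin/0507011.

\bibitem{HLW} E. Hairer, C. Lubich, G. Wanner, Geometric Numerical
Integration, 2nd ed., Springer, Berlin, 2006.

\bibitem{RRG} V. Ravoson, A. Ramani, B. Grammaticos,
Phys. Lett. A 191 (1994) 91.

\bibitem{BEF} S. Baker, V.Z. Enolskii, A.P. Fordy,
Phys. Lett. A 201 (1995) 167.

\bibitem{Tak} S. Takayama, On the invariance and the lower semi-continuity of
plurigenera of algebraic varieties, J. Algebraic Geom. 16 (2007) 1.

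\bibitem{GP} L. Guerra, G.P. Pirola, Parametrization of rational maps on a
variety of general type, and the finiteness theorem, arXiv:1203.2246.

\bibitem{KO} S. Kobayashi, T. Ochiai, Invent. Math. 31 (1975) 7.

\bibitem{Gre} M.J. Greenberg, Publ. Math. IH\'ES 31 (1966) 59.

\bibitem{Les} A. Lesfari, Abelian varieties, surfaces of general type and
integrable systems, Beitr\"age Algebra Geom. 48 (2007) 95.

\bibitem{Zig} S.L. Ziglin, Funct. Anal. Appl. 16 (1982) 181.

\end{thebibliography}

\end{document}
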